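\documentclass{article}
\usepackage{mathtools,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of Bonis's bound for the multivariate Central Limit Theorem in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Bonis bounded the Wasserstein distance of order $p\geq 2$ between a sum of independent random vectors and the Gaussian measure by an explicit third-moment term, a small-scale term and a remainder. We give a short proof of his full non-asymptotic theorem, with a universal constant and a slightly smaller remainder. It rests on a Gaussian change of measure, whose density is estimated in a single Hilbert norm.
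\end{abstract}

\section{Introduction and main result}

Consider independent random vectors $X_1,X_2,\dots$ in $\RR^d$ with a common centered law $\mu$ of identity covariance, and write $\mu_n$ for the law of $S_n=n^{-1/2}(X_1+\dots+X_n)$. We are interested in how fast $\mu_n$ approaches the standard Gaussian measure $\gamma$ for the distance
\[
\WW_p(\nu,\nu')=\inf\big\{\EE[|U-U'|^p]^{1/p} : U\sim\nu,\ U'\sim\nu'\big\},\qquad p\geq2 .
\]

For bounded summands and $p=2$, the rate $n^{-1/2}$ was obtained up to logarithms in \cite{Zhai,EMZ}. Bonis \cite{Bonis20} proved this rate for every $p\geq 2$ under a moment of order $p+2$, and Fang, Su, Wang and Wang \cite{FSWW} recently gave a version for general covariance matrices with the optimal dependence on $d$. These results do not identify the constant in front of $n^{-1/2}$. For $d=1$ and $1<p\leq2$, Rio \cite{Rio} computed it: it depends on the third moment of $\mu$ and, if $\mu$ is carried by a lattice, on the span of the lattice. In \cite{Bonis24}, Bonis obtained the following multivariate upper bound of the same shape.

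\begin{corollary}[Bonis]\label{cor:main}
Let $p\geq2$ and $Z\sim\gamma$. Assume that $\EE[|X_1|^{p+2}]<\infty$ and that, for some $h>0$, the matrix $\EE[(X_2-X_1)^{\otimes2}1_{|X_2-X_1|\leq h}]$ is positive-definite. Then
\[
\sqrt n\,\WW_p(\mu_n,\gamma)\leq\frac16\big\|\EE[X_1^{\otimes3}](Z^{\otimes2}-I_d)\big\|_p+Cph\sqrt d+O\big((\log n)^{-1/p}\big),
\]
where $C$ is universal and the last term may depend on $p$, $h$ and $\mu$. If $\mu$ has a non-zero absolutely continuous component, the last two terms can be replaced by $o(1)$.
\end{corollary}

This is a consequence of the main theorem of \cite{Bonis24}, a non-asymptotic bound for summands which need not be identically distributed. We reprove that bound as Theorem~\ref{thm:main} below.

The original proof adds Gaussian noise to the sum and estimates the score on three ranges of times. On two of them it expands test functions in power series, integrates by parts, and estimates the resulting Hermite tensors order by order. Here there are two ranges. For large times, one change of measure gives a closed formula for the score, and one inner product formula estimates all orders at once. For small times, the score of the sum is not estimated at all. We extract random signs from the summands and replace them by Gaussian variables, using the same change of measure; the noise is then absorbed by a matrix inequality. This also avoids a step of \cite{Bonis24} which does not hold as written (Remark~\ref{rem:gap}). No regularization of the law is needed, and no earlier Central Limit Theorem is invoked. The outside results we use are the Wasserstein bound for the continuity equation and the inequalities of Nelson and Rosenthal.

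Several ideas are borrowed. The interpolation comes from \cite{OV,LNP}, and its combination with resampling and hypercontractivity from \cite{Bonis20,FK}. For large times we keep from \cite{Bonis24} the resampling identity, the truncation at a logarithmic level, and the treatment of the third moment by interpolation along a coupling. Bessel's inequality is used in this context in \cite{FSWW}, and the exponential generating function of the Hermite polynomials in \cite{Ruan}. Replacing summands in the presence of an independent Gaussian vector is the method of \cite{Zhai,FKS}. Our bound for random signs, Proposition~\ref{pro:signs}, follows from \cite{FSWW} if one allows an unspecified dependence on $p$, but we need it to be linear. To get this we use subsets of maximal volume, as in \cite{MO}, and repeated halving, in the spirit of \cite{Talagrand}.

\section{Notations}

We fix $p\geq2$. The letter $C$ stands for universal constants, and $Z$ for a vector of law $\gamma$. We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean (Hilbert--Schmidt) norm and scalar product of vectors, matrices and tensors, and $\|U\|_q=\EE[|U|^q]^{1/q}$. For a tensor $M$ of order three and a matrix $A$, the vector $MA$ has coordinates $\sum_{j,k}M_{ijk}A_{jk}$. The distance $\WW_p$ between random vectors is the distance between their laws. It does not increase when an independent vector is added to both arguments. By convexity, $\WW_p^p$ is at most the average of its values for the conditional laws given any random variable.

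Let $H_k(z)=(-1)^ke^{|z|^2/2}\nabla^ke^{-|z|^2/2}$ be the Hermite tensors, so that $H_2(z)=z^{\otimes2}-I_d$. A scalar or vector function $F\in L^2(\gamma)$ has an orthogonal decomposition $F=\sum_{k\geq0}F_k$, where the coordinates of $F_k$ are linear combinations of the entries of $H_k$. Let $\HH$ be the Hilbert space of such functions defined by
\[
|F|_\HH^2=\sum_{k\geq0}p^k\|F_k(Z)\|_2^2<\infty .
\]
For a random element $R$ of $\HH$, we set $\|R\|_{\HH,p}=\EE[|R|_\HH^p]^{1/p}$. Finally, for $x\in\RR^d$, let $\cE(x)$ be the function $z\mapsto e^{\ip xz-|x|^2/2}$. Its components are $\cE_k(x)=\ip{x^{\otimes k}}{H_k}/k!$, and they satisfy
\begin{equation}\label{eq:kernel}
\ip{\cE_k(x)}{\cE_l(y)}_\HH=1_{k=l}\,\frac{(p\ip xy)^k}{k!}.
\end{equation}
Inside an expectation with a test function, or a conditional expectation given a noisy observation, elements of $\HH$ are evaluated at $Z$.

\section{Main Result}

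Let $W_1,\dots,W_n$ be independent centered random vectors in $\RR^d$, none of them almost surely zero. Assume that $W=\sum_iW_i$ has identity covariance, and call $\nu$ its law. Let $(W_i')$ be an independent copy of $(W_i)$, and set
\begin{gather*}
D_i=W_i'-W_i,\qquad M=\EE[W^{\otimes3}]=\sum_i\EE[W_i^{\otimes3}],\\
\sigma_i=|\EE[W_i^{\otimes2}]|,\qquad \xi_i=-\log\sigma_i,\qquad \epsilon=\max_i\sigma_i^{2/3}.
\end{gather*}
The large-scale quantities of \cite{Bonis24} are, for $k\geq2$,
\[
N_{k+2}=\sum_i\frac1{\xi_i}\EE\Big[|D_i|^{k+2}\big(1_{|D_i|^2\geq\xi_i\sigma_i^{2/3}}+\xi_i^{-1}\big)^{k/2}\Big],\qquad
N_4'=\sum_i\frac{\big|\EE[D_i^{\otimes2}|D_i||W_i|]\big|}{\sqrt{\sigma_i\xi_i}}.
\]
For $\beta>0$, let $D_{i,\beta}=D_i1_{|D_i|\leq\beta}$. When $\sum_i\EE[D_{i,\beta}^{\otimes2}]$ is invertible, we call $\Lambda$ its inverse and define the small-scale quantities
\[
\beta_k=\sum_i\EE[|\Lambda D_{i,\beta}|^k],\qquad K=\sqrt{p\beta_2}+p\beta_p^{1/p}.
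\]

\begin{theorem}\label{thm:main}
Assume that the $W_i$ have finite moments of order $p+2$ and that $\max_i\sigma_i\leq1/2$. Let $0<\beta\leq\sqrt\epsilon$ be such that $\sum_i\EE[D_{i,\beta}^{\otimes2}]$ is positive-definite. Then, for all $q,r>p$ with $\frac1q+\frac1r=\frac1p$,
\begin{multline*}
\WW_p(\nu,\gamma)\leq\frac{\|MH_2(Z)\|_p}6+C\,\frac{r|M|\,\WW_q(\nu,\gamma)}{\sqrt\epsilon}\\
+Cp\Big(\beta\sqrt d+\epsilon K+\sqrt{N_4}+N_{p+2}^{1/p}+N_4'\Big).
\end{multline*}
\end{theorem}

This contains Theorem~1 of \cite{Bonis24}. That statement assumes $\max_i\sigma_i\leq1/p$, has the larger quantities $(2r-1)^{3/2}/\sqrt{p-1}$ and $(pN_{p+2})^{1/p}$ in place of $r$ and $N_{p+2}^{1/p}$, and has the additional term $Cp\epsilon(\sqrt{pd}+p(\sum_i\EE[|W_i|^p])^{1/p})$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $W_i=X_i/\sqrt n$ and $\beta=h/\sqrt n$. Then $\sigma_i=\sqrt d/n$ and $\epsilon=d^{1/3}n^{-2/3}$, so Theorem~\ref{thm:main} applies for large $n$. The matrix $\Lambda$ does not depend on $n$, hence $K=O(1)$. Moreover, for $k\in\{2,p\}$,
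\[
|M|=O(n^{-1/2}),\qquad N_{k+2}=O(n^{-k/2}/\log n),\qquad N_4'=O\big((n\log n)^{-1/2}\big).
\]
Define $q$ by $\frac1q=\frac3{4p}+\frac1{4(p+2)}$. By Lemma~\ref{lem:Rosenthal}, $\|S_n\|_{p+2}$ is bounded. H\"older's inequality, applied to an optimal coupling for $\WW_p$, thus gives $\WW_q(\mu_n,\gamma)=O(\WW_p(\mu_n,\gamma)^{3/4})$. The finite numbers $w_n=\sqrt n\,\WW_p(\mu_n,\gamma)$ therefore satisfy
\[
w_n\leq\frac16\|\EE[X_1^{\otimes3}]H_2(Z)\|_p+Cph\sqrt d+O\big((\log n)^{-1/p}\big)+O\big(n^{-1/24}w_n^{3/4}\big).
\]
This forces $(w_n)$ to be bounded, and the first assertion follows.

If $\mu$ has a non-zero absolutely continuous component, then for every $h>0$ this component charges a ball of diameter $h$, and it charges no hyperplane. The positivity assumption thus holds for every $h>0$. Let $n\to\infty$, then $h\to0$.
\end{proof}

\section{Diffusion interpolation approach}

Let $(U_t)_{a\leq t\leq b}$ be a process with $C^1$ paths such that $\|U_a\|_p+\int_a^b\|\dot U_t\|_p\,dt<\infty$. By the chain rule, its laws solve the continuity equation with velocity field $x\mapsto\EE[\dot U_t\mid U_t=x]$. Theorem~8.3.1 of \cite{AGS} then states that
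\begin{equation}\label{eq:transport}
\WW_p(U_a,U_b)\leq\int_a^b\big\|\EE[\dot U_t\mid U_t]\big\|_p\,dt .
\end{equation}
Take $Z$ independent of the $W_i$ and $W_i'$ and, for $s>0$, put
\[
Y_s=W+\sqrt sZ,\qquad\rho_s=\EE\big[W-Z/\sqrt s\mid Y_s\big].
\]
The process $Y_s/\sqrt{1+s}$ has derivative $-(W-Z/\sqrt s)/(2(1+s)^{3/2})$ and tends to $Z$ in $L^p$. Fix $s_0>0$, and pass from $W$ to $Z$ through $Y_{s_0}$ and $\sqrt{1+s_0}\,Z$. Using \eqref{eq:transport} for the middle step and $\|Z\|_p\leq\sqrt{pd}$ for the last one, we get
\begin{equation}\label{eq:split}
\WW_p(\nu,\gamma)\leq\WW_p(W,Y_{s_0})+\int_{s_0}^\infty\|\rho_s\|_p\,w(s)\,ds+s_0\sqrt{pd},
\end{equation}
where $w(s)=\sqrt{1+s_0}/(2(1+s)^{3/2})$ is a probability density on $[s_0,\infty)$.

Conditional expectations such as $\rho_s$ will be handled in two steps. First, resampling a summand shifts the observation, and a shift can be traded for a density by the Cameron--Martin formula
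\begin{equation}\label{eq:CM}
\EE[\psi(Z+x)]=\EE[\cE(x)(Z)\,\psi(Z)],
\end{equation}
which we apply conditionally on variables independent of $Z$. Second, if $R$ is a random element of $\HH$ independent of $Z$, then Jensen's inequality and Lemma~\ref{lem:Nelson} give, for any random variable $Y$,
\begin{equation}\label{eq:hyper}
\big\|\EE[R(Z)\mid Y]\big\|_p\leq\|R\|_{\HH,p}.
\end{equation}

\section{Bounding \texorpdfstring{$\WW_p(W,Y_s)$ and $\|\rho_s\|_p$}{the two terms}}

\subsection{Small times}

\subsubsection{Sums of random signs}

Let $(\zeta_i)$ be uniform signs and $(g_i)$ standard normal variables, independent of each other and of everything else.

\begin{proposition}\label{pro:signs}
For any $m\geq1$ and any $a_1,\dots,a_m$ in the unit ball of $\RR^d$,
\[
\WW_p\Big(\sum_i\zeta_ia_i,\sum_ig_ia_i\Big)\leq Cp\sqrt d .
\]
\end{proposition}

We first replace the signs when a Gaussian vector is already present.

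\begin{lemma}\label{lem:swap}
Let $G$ be a centered Gaussian vector with invertible covariance $\Theta$. If $|a_i|\leq1$ and $\ip{a_i}{\Theta^{-1}a_i}\leq\lambda\leq1/p$ for $1\leq i\leq m$, then
\[
\WW_p\Big(G+\sum_i\zeta_ia_i,\ G+\sum_ig_ia_i\Big)\leq Cp^{3/2}\lambda\sqrt m .
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:transport} on $[0,\pi/2]$ to $U_\theta=G+\sum_i(\zeta_i\cos\theta+g_i\sin\theta)a_i$. Fix $\theta\in(0,\pi/2)$ and, within this proof, let
\[
Q=\Theta+\sin^2\theta\sum_ia_i^{\otimes2},\quad Z=Q^{-1/2}\Big(G+\sin\theta\sum_ig_ia_i\Big),\quad x_i=\cos\theta\,Q^{-1/2}a_i .
\]
Then $Z\sim\gamma$ is independent of the signs, $|x_i|^2\leq\lambda$, and $\sin^2\theta\sum_ix_i^{\otimes2}\preceq I_d$. Put $Y=Q^{-1/2}U_\theta=Z+\sum_i\zeta_ix_i$. Gaussian regression gives $\EE[g_i\cos\theta\mid Z]=\sin\theta\ip{x_i}Z$, so
\[
\EE[\dot U_\theta\mid U_\theta]=-\sin\theta\sum_ia_i\,\EE\big[\zeta_i-\ip{x_i}Z\mid Y\big].
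\]
For bounded $\phi$, flipping $\zeta_i$ and using \eqref{eq:CM} shows that
\[
\EE[\zeta_i\phi(Y)]=-\EE[\zeta_i\phi(Y-2\zeta_ix_i)]=-\EE[\zeta_i\cE(-2\zeta_ix_i)\phi(Y)].
\]
Given $Y$, we may therefore replace $\zeta_i$ by
\[
\frac{\zeta_i}2\big(1-\cE(-2\zeta_ix_i)\big)=\ip{x_i}Z+O_i-\zeta_iP_i,
\]
where $O_i=\frac12\sum_{k=3,5,\dots}\cE_k(2x_i)$ and $P_i=\frac12\sum_{k=2,4,\dots}\cE_k(2x_i)$ are deterministic elements of $\HH$. Let $u_{ij}=4p\ip{x_i}{x_j}$, so that $|u_{ij}|\leq4p\lambda\leq4$. By \eqref{eq:kernel}, $|P_i|_\HH^2=\frac14(\cosh u_{ii}-1)\leq Cp^2\lambda^2$ and
\[
\Big|\sum_ia_iO_i\Big|_\HH^2=\frac14\sum_{i,j}\ip{a_i}{a_j}(\sinh u_{ij}-u_{ij})\leq Cp^3\lambda\sum_{i,j}\ip{x_i}{x_j}^2\leq\frac{Cp^3\lambda^2m}{\sin^2\theta}.
\]
By \eqref{eq:Khintchine}, $\|\sum_i\zeta_ia_iP_i\|_{\HH,p}\leq Cp^{3/2}\lambda\sqrt m$. Hence \eqref{eq:hyper} bounds $\|\EE[\dot U_\theta\mid U_\theta]\|_p$ by $Cp^{3/2}\lambda\sqrt m$, uniformly in $\theta$.
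\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:signs}]
Let $\Phi(m)$ be the supremum of the left-hand side over $a_1,\dots,a_m$. It is non-decreasing, since zero vectors may be added, and $\Phi(m)\leq C\sqrt{pm}$ by Lemma~\ref{lem:Nelson} and \eqref{eq:Khintchine}.

Take $2m$ vectors, with $m\geq2pd$. By continuity, we may assume that they span $\RR^d$. Among the sets $I$ of $m$ indices, choose one which maximizes the determinant of $\Theta_I=\sum_{i\in I}a_i^{\otimes2}$. This determinant is positive. For $j\notin I$ and $J=I\cup\{j\}$, the Cauchy--Binet formula and maximality give
\[
(m+1-d)\det\Theta_J=\sum_{k\in J}\det\Theta_{J\setminus\{k\}}\leq(m+1)\det\Theta_I .
\]
Since $\det\Theta_J=(1+\ip{a_j}{\Theta_I^{-1}a_j})\det\Theta_I$, we get $\ip{a_j}{\Theta_I^{-1}a_j}\leq2d/m\leq1/p$.

Replace the signs indexed by $I$ with Gaussian variables, at cost at most $\Phi(m)$. Then replace the others by Lemma~\ref{lem:swap}, with $G=\sum_{i\in I}g_ia_i$. This proves
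\[
\Phi(2m)\leq\Phi(m)+Cp^{3/2}d/\sqrt m .
\]
Starting from $m_0=\lceil2pd\rceil$ and summing a geometric series, we find that, for every $k$, $\Phi(2^km_0)\leq C\sqrt{pm_0}+Cp^{3/2}d/\sqrt{m_0}\leq Cp\sqrt d$.
\end{proof}

\subsubsection{General summands}

\begin{proposition}\label{pro:small}
In the setting of Theorem~\ref{thm:main}, for every $s\geq p\beta^2$,
\[
\WW_p(W,Y_s)+s\sqrt{pd}\leq C\big(p\beta\sqrt d+sK\big).
\]
\end{proposition}

\begin{proof}
We have $\beta_2=\tr(\Lambda\Lambda^{-1}\Lambda)=\tr\Lambda$. As $\Lambda^{-1}\preceq\sum_i\EE[D_i^{\otimes2}]=2I_d$, this is at least $d/2$, which takes care of $s\sqrt{pd}$.

Put $a_i=D_{i,\beta}/2$, $B=\sum_i(W_i+a_i)$ and $S=\sum_ia_i^{\otimes2}$. Exchanging $W_i$ and $W_i'$ when $|D_i|\leq\beta$ preserves their joint law. Hence $W_i+a_i+\zeta_ia_i$ has the law of $W_i$, and $B+\sum_i\zeta_ia_i$ has the law of $W$. Apply Proposition~\ref{pro:signs} conditionally on all the $W_i$ and $W_i'$. It shows that $W$ is within distance $Cp\beta\sqrt d$ of $B+S^{1/2}Z$. Adding independent noise, $Y_s$ is within the same distance of $B+(S+sI_d)^{1/2}Z$. By Lemma~\ref{lem:Nelson},
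\[
\WW_p(W,Y_s)\leq Cp\beta\sqrt d+\sqrt p\,\|T\|_p,\qquad T=(S+sI_d)^{1/2}-S^{1/2}.
\]
Diagonalizing $S$ shows that $0\preceq T\preceq\sqrt sI_d$ and $0\preceq4ST^2\preceq s^2I_d$. So, with $A=I_d-4\Lambda S$,
\[
|T|^2=\tr(AT^2)+\tr(\Lambda\cdot4ST^2)\leq\sqrt s\,|A||T|+s^2\beta_2,
\]
whence $|T|\leq\sqrt s|A|+s\sqrt{\beta_2}$. Now $4\Lambda S=\sum_i(\Lambda D_{i,\beta})\otimes D_{i,\beta}$ has mean $I_d$, and its terms are independent with norms at most $\beta|\Lambda D_{i,\beta}|$. Lemma~\ref{lem:Rosenthal} gives $\|A\|_p\leq C\beta K$. Since $\beta\sqrt{ps}\leq s$, we conclude that $\sqrt p\,\|T\|_p\leq CsK$.
\end{proof}

\begin{remark}\label{rem:gap}
The corresponding step in \cite{Bonis24} (proof of Proposition~1) concerns an exchangeable pair with bounded increment $D$ and $\Lambda=\EE[D^{\otimes2}]^{-1}$. It bounds the norm of $\EE[\Lambda D\otimes D^{\otimes k}\mid W]$ by $\sup|D|^{k-1}$ times that of $\EE[\Lambda D\otimes D\mid W]$, on the ground that $\Lambda D^{\otimes2}$ is positive. This matrix need not be symmetric, and the bound can fail. Let $2W=\zeta_1(1,0)+\zeta_2(2,\delta)$ with $0<\delta<1$, and flip one of the two signs, chosen uniformly. Then $|D|\leq3$ and $\EE[\Lambda D\otimes D\mid W]=I_2$, whereas $\EE[(\Lambda D)_2D_1^3\mid W]=6/\delta$. The proof above does not meet this difficulty, because Proposition~\ref{pro:signs} is uniform in the covariance.
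\end{remark}

\subsection{Large times}

\begin{proposition}\label{pro:large}
In the setting of Theorem~\ref{thm:main}, for every $s\geq6p\epsilon$,
\begin{multline*}
\|\rho_s\|_p\leq\frac{\|MH_2(Z)\|_p}{2(1+s)}+C\,\frac{r\sqrt q\,|M|\,\WW_q(\nu,\gamma)+p^{3/2}\sqrt\epsilon\,N_4'}{s^{3/2}}\\
+Cp\Big(\Big(\frac{N_4}s\Big)^{1/2}+\Big(\frac{N_{p+2}}s\Big)^{1/p}\Big).
\end{multline*}
\end{proposition}

Let $\eta=s/p\geq6\epsilon$. We fix an index $i$ and abbreviate
\[
V=W_i,\quad V'=W_i',\quad D=D_i,\quad\sigma=\sigma_i,\quad\xi=\xi_i,\quad\cE_k=\cE_k(D/\sqrt s).
\]
Let $\chi$ be the indicator of $\{|D|^2\leq\eta\xi/6\}$, let $\bar\chi=1-\chi$, and let $\EE'$ denote integration in $V'$ alone. For bounded $\phi$, exchanging $V$ and $V'$ and using \eqref{eq:CM} gives
\[
\EE[\chi V\phi(Y_s)]=\EE[\chi V'\phi(Y_s+D)]=\EE[\chi V'\cE(D/\sqrt s)\phi(Y_s)].
\]
Given $Y_s$, we may thus replace $V$ by $\EE'[\bar\chi V+\chi V'\cE(D/\sqrt s)]$. On the other hand, $\EE'[V'(1+\cE_1)]=\EE[V^{\otimes2}]Z/\sqrt s$, and these terms add up over $i$ to $Z/\sqrt s$. Subtracting, we obtain
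\begin{equation}\label{eq:score}
\rho_s=\EE\Big[\sum_iR_i\;\Big|\;Y_s\Big],\qquad R_i=\EE'[V'\Psi-\bar\chi D],\qquad\Psi=\chi\sum_{k\geq2}\cE_k-\bar\chi\cE_1 .
\end{equation}
The $R_i$ are independent random elements of $\HH$, since $R_i$ is a function of $W_i$. We treat separately their fluctuations and their means.

\subsubsection{Bounding the fluctuations}

For a scalar variable $\psi$, Cauchy--Schwarz gives $|\EE'[V'\psi]|^2\leq\sigma\EE'[\psi^2]$. Summing over an orthonormal basis of $\HH$, we get $|\EE'[V'\Psi]|_\HH^2\leq\sigma\EE'[|\Psi|_\HH^2]$.

Let $x=|D|^2/\eta$ and $y=6x/\xi$. When $\chi=1$, we have $y\leq1$ and $e^x\leq\sigma^{-1/6}$; otherwise $y>1$. By \eqref{eq:kernel} and $\sigma/\eta\leq\sigma^{1/3}$,
\[
\sigma|\Psi|_\HH^2=\sigma\big(\chi(e^x-1-x)+\bar\chi x\big)\leq\frac\sigma\eta|D|^2(\chi xe^x+\bar\chi)\leq|D|^2\big(\chi y\,\xi\sigma^{1/6}+\bar\chi\big).
\]
Since $\xi\sigma^{1/6}=\xi e^{-\xi/6}\leq C/\xi$, it follows that
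\[
|R_i|_\HH^2\leq C\,\EE'\big[|D|^2(\bar\chi+\xi^{-1})\min(y,1)\big].
\]
Let $k\in\{2,p\}$. We raise this inequality to the power $k/2$ and use Jensen's inequality, together with $\min(y,1)^{k/2}\leq y$ and $\bar\chi\leq1_{|D|^2\geq\xi\sigma^{2/3}}$. This yields $\sum_i\EE[|R_i|_\HH^k]\leq C^kN_{k+2}/\eta$. By Lemma~\ref{lem:Rosenthal} and $p^{1/p}\leq2$,
\begin{equation}\label{eq:fluct}
\Big\|\sum_i(R_i-\EE[R_i])\Big\|_{\HH,p}\leq Cp\Big(\Big(\frac{N_4}s\Big)^{1/2}+\Big(\frac{N_{p+2}}s\Big)^{1/p}\Big).
\end{equation}

\subsubsection{Bounding the means}

Exchanging $V$ and $V'$ shows that $\EE[\bar\chi D]=0$ and $\EE[\bar\chi V'\cE_1]=\frac12\EE[\bar\chi D\cE_1]$. As $V$ and $V'$ are independent and centered, $\EE[V'\otimes D^{\otimes2}]=\EE[V^{\otimes3}]$. Therefore
\[
b_i\coloneqq\EE[R_i]-\frac{\EE[V^{\otimes3}]H_2}{2s}=\EE\Big[V'\Big(\chi\sum_{k\geq3}\cE_k-\bar\chi\cE_2\Big)\Big]-\frac12\EE[\bar\chi D\cE_1].
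\]
Let a subscript $*$ indicate an independent copy of $(V,V',D,\chi)$, and put $u=\ip D{D_*}/\eta$ and $v=|D||D_*|/\eta$. By \eqref{eq:kernel},
\[
|b_i|_\HH^2=\EE\Big[\ip{V'}{V_*'}\Big(\chi\chi_*\sum_{k\geq3}\frac{u^k}{k!}+\bar\chi\bar\chi_*\frac{u^2}2\Big)+\bar\chi\bar\chi_*\frac{\eta u^2}4\Big].
\]
If $\chi\chi_*=1$, then $|u|\leq v\leq\xi/6$, so the series is at most $\sigma^{-1/6}u^2v$ in absolute value. If $\bar\chi\bar\chi_*=1$, then $v\geq\xi/6\geq(\log2)/6$, so $u^2\leq Cu^2v$ and $\eta u^2\leq Cu^2v|D||D_*|$. Finally, $|D|\leq|V|+|V'|$, and $u^2v$ is unchanged when $V$ and $V'$ are exchanged; the same holds for the copy. Hence
\[
|b_i|_\HH^2\leq C\sigma^{-1/6}\,\EE\big[u^2v|V||V_*|\big]=C\sigma^{-1/6}\eta^{-3}\big|\EE[D^{\otimes2}|D||V|]\big|^2 .
\]
Since $\sigma^{-1/12}\leq\sqrt\epsilon\,\sigma^{-5/12}\leq C\sqrt{\epsilon/(\sigma\xi)}$, we arrive at
\begin{equation}\label{eq:mean}
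\Big|\sum_i\EE[R_i]-\frac{MH_2}{2s}\Big|_\HH\leq\frac{Cp^{3/2}\sqrt\epsilon\,N_4'}{s^{3/2}}.
\end{equation}

It remains to bound the contribution of $MH_2/(2s)$ to \eqref{eq:score}. Let $(W,G)$ be an optimal coupling of $\nu$ and $\gamma$ for $\WW_q$, independent of $Z$. The vector $Z'=(G+\sqrt sZ)/\sqrt{1+s}$ has law $\gamma$, and Gaussian regression gives $\EE[H_2(Z)\mid Z']=\frac s{1+s}H_2(Z')$. Lemma~\ref{lem:third}, applied to $G/\sqrt s$ and $W/\sqrt s$, then yields
\[
\big\|\EE[MH_2(Z)\mid Y_s]\big\|_p\leq\frac s{1+s}\|MH_2(Z)\|_p+\frac{Cr\sqrt q\,|M|\,\WW_q(\nu,\gamma)}{\sqrt s}.
\]
Together with \eqref{eq:hyper}, \eqref{eq:score}, \eqref{eq:fluct} and \eqref{eq:mean}, this proves Proposition~\ref{pro:large}.\qed

\subsection{Combining times}

We may assume $q\leq2p$. Indeed, if $q>2p$, the bound for the pair $(2p,2p)$ implies the bound for $(q,r)$, because $\WW_{2p}\leq\WW_q$ and $2p\leq2r$.

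Take $s_0=6p\epsilon\geq p\beta^2$ in \eqref{eq:split}. By Proposition~\ref{pro:small}, the first and third terms there add up to at most $Cp(\beta\sqrt d+\epsilon K)$. The probability density $w$ is bounded by $1/2$ and satisfies, for $0<\alpha\leq1/2$,
\[
\int_{s_0}^\infty\frac{w(s)\,ds}{2(1+s)}=\frac1{6(1+s_0)},\qquad
\int_{s_0}^\infty\frac{w(s)\,ds}{s^{3/2}}\leq\frac1{\sqrt{s_0}},\qquad
\int_{s_0}^\infty\frac{w(s)\,ds}{s^\alpha}\leq2 .
\]
Integrating Proposition~\ref{pro:large} against $w$ gives the remaining terms of Theorem~\ref{thm:main}.\qed

\section{Technical lemmas}

The first two lemmas are classical.

\begin{lemma}[Nelson \cite{Nelson}]\label{lem:Nelson}
For $F\in\HH$, we have $\|F(Z)\|_p\leq|F|_\HH$. In particular, for any $p\geq2$, any matrix $A$ and any symmetric tensor $M$ of order three,
\[
\|AZ\|_p\leq\sqrt p\,|A|,\qquad\|MH_2(Z)\|_p\leq\sqrt2\,p\,|M|.
\]
\end{lemma}

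\begin{proof}
Nelson's theorem says that the Ornstein--Uhlenbeck operator $P_t$ is a contraction from $L^2(\gamma)$ to $L^p(\gamma)$ when $e^{2t}\geq p-1$. Take $e^{2t}=p$ and $\tilde F=\sum_kp^{k/2}F_k$. Then $|F|=|P_t\tilde F|\leq P_t|\tilde F|$ and $\|\tilde F(Z)\|_2=|F|_\HH$.
\end{proof}

Writing $\zeta_i=\operatorname{sign}(g_i)$, so that $\EE[g_i\mid\zeta_i]=\sqrt{2/\pi}\,\zeta_i$, we deduce by Jensen's inequality the Khintchine inequality for vectors $v_i$ of a Hilbert space:
\begin{equation}\label{eq:Khintchine}
\Big\|\sum_i\zeta_iv_i\Big\|_p\leq C\sqrt p\,\Big(\sum_i|v_i|^2\Big)^{1/2}.
\end{equation}

\begin{lemma}[Rosenthal inequality, Theorems 4.1 and 5.2 of \cite{Pinelis}]\label{lem:Rosenthal}
For $p\geq2$ and independent $U_1,\dots,U_n\in L^p$ with values in a separable Hilbert space,
\[
\Big\|\sum_i(U_i-\EE[U_i])\Big\|_p\leq C\sqrt p\,\Big(\sum_i\|U_i\|_2^2\Big)^{1/2}+Cp\,\Big(\sum_i\|U_i\|_p^p\Big)^{1/p}.
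\]
\end{lemma}

The last lemma plays the role of Lemma~4 of \cite{Bonis24}. We differentiate the norm of the conditional expectation instead of the conditional expectation itself, which keeps the constant independent of $d$.

\begin{lemma}\label{lem:third}
Let $f=MH_2$ with $M$ symmetric, and let $q,r>p$ satisfy $\frac1q+\frac1r=\frac1p$. Let $(U_0,U_1)$ be independent of $Z$, with $\delta=U_1-U_0\in L^q$. Then
\[
\big\|\EE[f(Z)\mid U_1+Z]\big\|_p\leq\big\|\EE[f(Z)\mid U_0+Z]\big\|_p+Cr\sqrt q\,|M|\,\|\delta\|_q .
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $U_t=U_0+t\delta$, $u=\EE[f(Z)\mid U_t+Z]$ and $J(t)=\|u\|_p$. With $\varphi$ the density of $\gamma$, put
\[
m_t(y)=\EE[\varphi(y-U_t)]>0,\qquad F_t(y)=\EE[(f\varphi)(y-U_t)].
\]
Then $u=(F_t/m_t)(U_t+Z)$ and $J(t)^p=\int|F_t|^pm_t^{1-p}\,dy$. The integrand is $C^1$ in $t$, since $\varphi$ and $f\varphi$ have bounded gradients. Using $\nabla\varphi(z)=-z\varphi(z)$, and writing $\partial_\delta f(z)=2M(\delta\otimes z)$, we find
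\[
\frac d{dt}J^p=\EE\Big[p|u|^{p-2}\big\langle u,\ip\delta Zf(Z)-\partial_\delta f(Z)\big\rangle-(p-1)|u|^p\ip\delta Z\Big].
\]
By H\"older's inequality and $\|u\|_r\leq\|f(Z)\|_r$, the variable inside the expectation has $L^1$ norm at most $pJ^{p-1}L$, where
\[
L=2\|\ip\delta Z\|_q\|f(Z)\|_r+\|\partial_\delta f(Z)\|_p .
\]
As $J\leq\|f(Z)\|_p$, this also justifies the computation: by Fubini's theorem, $J^p$ is absolutely continuous and the formula holds almost everywhere. Hence $(J^p+c)^{1/p}$ is $L$-Lipschitz for every $c>0$, and so is $J$. Finally, Lemma~\ref{lem:Nelson}, applied conditionally on $\delta$ with the exponents $q$, $r$ and $p$, gives $L\leq Cr\sqrt q\,|M|\,\|\delta\|_q$.
\end{proof}

\end{document}
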